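\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amssymb,parskip,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textit{\roman*)}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
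\newcommand{\cZ}{\mathcal Z}\newcommand{\fa}{\mathfrak a}
\newcommand{\Xq}{{\overline X}}\newcommand{\Yq}{{\overline Y}}
\newcommand{\XS}{{\widetilde X}}\newcommand{\YS}{{\widetilde Y}}
\newcommand{\CS}{{\widetilde C}}
\newcommand{\el}{_{\rm el}}\newcommand{\an}{_{\rm an}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}

\title{Reductive group actions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over a field $k$ of characteristic zero, Knop and Krötz attached a
  restricted root system to every action of a reductive group $G$ on a
  variety with a dense set of rational points. We extend their main
  results to all fields for which the $k$-rank of $G$ does not grow
  under purely inseparable extensions, in particular to all perfect
  fields. The Local Structure Theorem and the completion of the
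  rational points of $k$-spherical varieties hold in every
  characteristic, and each of them is equivalent to the hypothesis on
  the rank. The valuation cone is a Weyl chamber of a root system if
  the characteristic is not $2$, and a union of Weyl chambers
  otherwise.
\end{abstract}

\maketitle
{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

Let $X$ be a variety over an infinite field $k$ on which a connected
reductive $k$-group $G$ acts, and assume that $X(k)$ is Zariski dense
in $X$. In characteristic zero, Knop and Krötz \cite{KK} developed for
$X$ an analogue of the Borel--Tits theory. Its three main results are
a $k$-version of the Local Structure Theorem of \cite{BLV}, a
completion of $X(k)$ for $k$-spherical $X$, and the theorem that the
cone $\cZ_k(X)$ of $k$-central valuations is a Weyl chamber. The
purpose of this paper is to find out over which fields these results
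remain true.

The answer involves one condition. With $k'$ denoting the perfect
closure of $k$, it reads
\begin{equation}\label{R}
  \rk_kG=\rk_{k'}G.\tag{R}
\end{equation}
It holds if $k$ is perfect or if $G$ is quasi-split. Over a local
function field, it holds if and only if the division algebras in the
anisotropic kernel of $G$ have degree prime to the characteristic
(Remark~\ref{rem:local}). Assuming \eqref{R}, we prove:

\begin{itemize}
\item the Local Structure Theorem, with a geometric quotient in place
  of the slice (Theorem~\ref{thm:LST});
\item every homogeneous $k$-spherical variety has a projective
  embedding whose $k$-points lie in an open union of finitely many
  orbits, indexed by a fan with support $\cZ_k(X)$
  (Theorem~\ref{thm:completion});
\item if $\operatorname{char}k\ne2$, then $\cZ_k(X)$ is a fundamental
  domain for the restricted Weyl group of $X$
  (Theorem~\ref{thm:Weyl}), and the restricted spherical roots are a
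  base of a root system (Theorem~\ref{thm:roots}).
\end{itemize}

Neither hypothesis can be removed. For every group violating
\eqref{R}, the first two statements are false
(Theorem~\ref{thm:sharp}), and without \eqref{R} the third has
counterexamples in every positive characteristic. In characteristic
$2$, the third statement fails already over algebraically closed
fields, by examples of Schalke (see \cite{Kn14b}). We show that
$\cZ_k(X)$ is then still a union of Weyl chambers.

For algebraically closed fields of characteristic zero, the Weyl
chamber theorem is due to Brion \cite{Br} and Knop \cite{Kn93,Kn94}.
Knop \cite{Kn14b} extended it to algebraically closed fields of odd
characteristic, and we build on that work. Kuit and Sayag \cite{KS}
gave another construction for real spherical spaces. Embeddings of
absolutely spherical varieties over general fields were treated by
Huruguen \cite{Hu} and Wedhorn \cite{We}. Closest to our setting is
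the paper \cite{KZ} of Knop and Zhgoon. They show that over a perfect
field a minimal parabolic subgroup has only finitely many orbits with
a rational point on a $k$-spherical variety, while their results on
Weyl groups need characteristic zero. They leave open whether their
finiteness theorem holds over imperfect fields. It does not
(Examples~\ref{ex}).

In \cite{KK}, the Weyl group descends to $k$ by means of flats, which
come from the momentum map. This tool is not available here, and we
replace it by two arguments. First, a consequence of Kempf's
instability theorem (Section~\ref{sec:inv}) shows that the space
spanned by $\cZ_k(X)$ is cut out by the compact spherical roots and
the Galois action (Section~\ref{sec:val}). What remains is an analogue
of Tits's opposition condition. We prove it in
Section~\ref{sec:Weyl}, using Knop's list of spherical roots
(Section~\ref{sec:K}) and the integrality of the restricted coroots of
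$G$. Sections~\ref{sec:LST} and~\ref{sec:tor}, on the local structure
and on embeddings, use no classification.

We do not address the smoothness of the embeddings or the weak polar
decomposition, both of which are obtained in \cite{KK} from the
existence of a slice.

\section{Notation}\label{sec:notation}

The field $k$ is infinite, with characteristic exponent $p$, algebraic
closure $K$ and perfect closure $k'$. Put
$\cG=\operatorname{Gal}(K|k')$. Varieties are geometrically integral.
Orbits and stabilizers are taken over $K$ and are reduced. A
$k$-variety $X$ is \emph{$k$-dense} if $X(k)$ is dense in it.

Fix a minimal parabolic $k$-subgroup $P=MAN$ of $G$. Here $A$ is a
maximal split torus, $MA$ is its centralizer, $M$ is connected and
anisotropic, and $N=R_uP$. Fix also a maximal $k$-torus
$T\subseteq MA$ and a Borel subgroup $B$ of $G_K$ with
$T\subseteq B\subseteq P$. Let $\Phi$, $S$, $W$ be the roots, the
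simple roots and the Weyl group. The simple roots of $M$ form the set
$S^0$ of \emph{compact} simple roots. For $J\subseteq S$, let $w_J$ be
the longest element of $W_J$. We write $\cG^*$ for $\cG$ acting by the
$*$-action.

\emph{Condition \eqref{R} is assumed in Sections
  \ref{sec:inv}--\ref{sec:roots}.} It means that $M$ is anisotropic
over $k'$.

We identify $E=\Xi(T)\otimes\QQ$ with its dual by a scalar product
invariant under $W$ and $\cG^*$. For $u\ne0$ put $u^\vee=2u/(u,u)$,
and let $s_u$ be the orthogonal reflection. The cocharacters of $A$
span the space $\fa$ of vectors fixed by $W_{S^0}$ and $\cG^*$. So do
the characters of $P/MN$. Restriction to $A$ becomes the orthogonal
projection $\pi:E\to\fa$. It kills $S^0$ and maps $S\setminus S^0$
onto a linearly independent set. We use the following facts.

\begin{itemize}
\item[(T1)] If $J\subseteq S$ is $\cG^*$-stable and contains $S^0$,
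  then $-w_JS^0=S^0$ \cite{Ti}.
\item[(T2)] If $\beta\in\Phi$ and $\pi\beta\ne0$, then
  $(\pi\beta)^\vee$ lies in the coroot lattice $\ZZ\Phi^\vee$. This is
  the existence of the relative root datum \cite[Thm.~C.2.15]{CGP} for
  the simply connected cover of the derived group.
\item[(T3)] A connected component of $S$ with both compact and
  non-compact nodes is not of type $\mathsf G_2$. In type
  $\mathsf C_n$, its non-compact nodes are
  $\alpha_d,\alpha_{2d},\dots,\alpha_{rd}$ with $d$ even. In type
  $\mathsf F_4$, only $\alpha_4$ is non-compact \cite[Table~II]{Ti}.
\item[(L)] A regular $B$-eigenfunction on a closed $G$-stable subset
  of an affine $G$-variety has a power which extends to a
  $B$-eigenfunction on the whole variety \cite[\S1]{Kn91}.
\end{itemize}

\section{Invariants of minimal parabolic subgroups}\label{sec:inv}

The following lemma is a variant of arguments in \cite[\S3]{KK} and
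\cite[\S3]{KZ}. What matters for us is that it locates the invariant
in a power of a given space.

\begin{lemma}\label{lem:key}
  Let $\cL$ be a $P$-linearized line bundle on a $P$-variety $X$, both
  defined over $k'$. Let $V\subseteq H^0(X_K,\cL)$ be a
  finite-dimensional subspace, stable under $P$ and $\cG$, on which
  $AN$ acts by a character $\chi\in\fa$. Let $x\in X(k')$ not be a
  common zero of $V$. Then, for some $n>0$, the space
  $V^n\subseteq H^0(X_K,\cL^n)$ contains an $MN$-invariant section $F$
  over $k'$ with $F(x)\ne0$. It is a $P$-eigensection of weight
  $n\chi$.
\end{lemma}

\begin{proof}
  By Galois descent, $V$ is defined over $k'$. Evaluation at $x$ gives
  a non-zero $k'$-rational vector $\xi\in V^*$. If $0$ were in
  $\overline{M\xi}$, then $M$ would have a non-trivial cocharacter
  over the perfect field $k'$, by \cite[Cor.~4.3]{Ke}. This
  contradicts \eqref{R}. Hence some homogeneous $M$-invariant
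  polynomial of degree $n>0$ on $V^*$ is non-zero at $\xi$. It can be
  chosen over $k'$. Let $F$ be its image under $S^nV\to V^n$.
\end{proof}

If $f$ is an $AN$-eigensection, then the lemma applies to the span
$V(f)$ of the $P$-translates of the Galois conjugates of $f$.

\begin{corollary}\label{cor:ideal}
  Let $X$ be a $k'$-dense closed $G$-stable cone in a $G$-module. Then
  every non-zero homogeneous ideal of $K[X]$ which is stable under $P$
  and $\cG$ contains a homogeneous $MN$-invariant $P$-eigenfunction
  over $k'$.
\end{corollary}

\begin{proof}
  The ideal contains a homogeneous $AN$-eigenfunction $f$, hence all
  $V(f)^n$.
\end{proof}

\section{The Local Structure Theorem}\label{sec:LST}

The next lemma is part of Knop's local structure theorem over $K$
\cite[\S1]{Kn93}. We include a proof because our varieties need not be
normal.

\begin{lemma}\label{lem:quot}
  Let $s$ be a $B$-eigensection of an ample $G$-linearized line bundle
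  on a projective $G$-variety $\Xq$. Let $Q=LU\supseteq B$ be the
  parabolic subgroup whose simple roots are those orthogonal to the
  weight of $s$. Then $\Xq_s=\{s\ne0\}$ is $Q$-stable, and $U$ acts on
  it with finite stabilizers and with an affine geometric quotient.
\end{lemma}

\begin{proof}
  The stabilizer of $Ks$ is $Q$, so $gQ\mapsto[gs]$ is a finite
  morphism to a projective space. Hence
  $G\times^Q\Xq_s=\{(gQ,x)\mid(gs)(x)\ne0\}$ is the complement of an
  ample divisor in $G/Q\times\Xq$. It is therefore affine, and so is
  the $L$-torsor $Z=G\times^U\Xq_s$ over it. The stabilizers of $G$ in
  $Z$ are unipotent. Those of closed orbits are also reductive
  \cite{Ri}, hence finite. Every orbit closure contains a closed
  orbit, so all orbits have dimension $\dim G$ and are closed. Thus
  $\Spec K[Z]^G=\Spec K[\Xq_s]^U$ is a geometric quotient.
\end{proof}

As in \cite{KK}, a $G$-variety is \emph{locally $k$-linear} if each
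$k$-point has a $G$-stable open neighborhood which embeds
equivariantly, over $k$, into some $\PP(V)$. For a connected reductive
$k$-group $L$, let $L\el$ be the product of its isotropic $k$-simple
factors.

\begin{theorem}\label{thm:LST}
  Let $X$ be a locally $k$-linear $G$-variety and $Y\subseteq X$ a
  closed $G$-stable $k$-dense subvariety. Then there are a parabolic
  $k$-subgroup $Q=LU\supseteq P$ and a $Q$-stable affine open
  $k$-subvariety $X_0\subseteq X$ meeting $Y$ such that:
  \begin{enumerate}
  \item $U$ acts on $X_0$ with finite stabilizers and with an affine
    geometric quotient $X_0/U$;
  \item $L\el$ acts trivially on the image $Y\el$ of $Y\cap X_0$ in
    $X_0/U$, and all $L$-orbits in $Y\el$ are closed.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We may assume $X\subseteq\PP(V)$. Let $\Xq,\Yq$ be the closures and
  $\XS,\YS$ their affine cones. Let $I\subseteq K[\XS]$ be the ideal
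  of the cone $Z\ni0$ over $\Xq\setminus X$. The image of $I$ in
  $K[\YS]$ is non-zero. Let $I'$ be its product with the homogeneous
  ideal of the set of points of $\Yq$ whose $P$-orbit is not of
  maximal dimension.

  Among the functions in $I'$ provided by Corollary~\ref{cor:ideal},
  choose $\bar f$ such that the set $J$ of simple roots orthogonal to
  its weight is minimal. This set is $\cG^*$-stable and contains
  $S^0$. So it defines a parabolic $k$-subgroup $Q=LU$ with
  $MA\subseteq L$. Let $\mu$ be the weight of a $B$-eigenfunction in
  $K[\YS]$. By Lemma~\ref{lem:key}, a positive multiple of $\pi\mu$ is
  the weight of a homogeneous $MN$-invariant function $F$ over $k'$.
  Since $\bar fF\in I'$ and both factors have dominant weights,
  minimality gives
  \begin{equation}\label{eq:perp}
    \pi\mu\perp J.
  \end{equation}

  By (L), applied to $\YS\cup Z$, a power of $\bar f$ extends to a
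  homogeneous $B$-eigenfunction $f\in I$. Its weight is orthogonal to
  $J$, so $f$ is a $Q$-eigenfunction. The corresponding $Q$-eigenspace
  is defined over $k'$, so $f$ can be chosen over $k'$. After raising
  it to a power of $p$, it is defined over $k$. Put
  $X_0=\Xq_f\subseteq X$. Lemma~\ref{lem:quot} gives \textit{i)}.

  For $\mu$ as above, let $\mu_J$ be its projection to $\QQ J$. Being
  dominant, $\mu_J$ is a non-negative combination of $J$. Its
  coefficients are positive on every component of $J$ which is not
  orthogonal to $\mu$. The projection $\pi$ preserves $\QQ J$ and
  $J^\perp$, so \eqref{eq:perp} gives $\pi\mu_J=0$. Hence $\mu$ is
  orthogonal to each component of $J$ with a non-compact node, that
  is, to all roots of $L\el$.

  Now let $V'\subseteq K[\YS]^U$ be a finite-dimensional
  $L$-submodule. The sum of the positive coroots of $L\el$ attains its
  maximum on the weights of $V'$ at the weight of a $B$-eigenfunction.
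  So this maximum is $0$. By Weyl group symmetry, all weights of $V'$
  are orthogonal to the roots of $L\el$. Thus $L\el$ acts trivially on
  $K[\YS]^U$, and therefore on $Y\el$.

  As $L=MA\,L\el$, the groups $P$ and $Q$ have the same orbits in
  $Y\cap X_0$. These have constant dimension since $\bar f\in I'$.
  Hence the $L$-orbits in $Y\el$ have constant dimension and are
  closed.
\end{proof}

\section{Invariant valuations}\label{sec:val}

Let $X$ be a $k$-dense $G$-variety. The weights of the rational
$B$-eigenfunctions form a lattice $\Xi_K$, and those of the rational
$AN$-eigenfunctions form a lattice $\Xi_k$. We identify
$\cN_K=\Hom(\Xi_K,\QQ)$ with $\QQ\Xi_K\subseteq E$, and put
$\cN_k=\Hom(\Xi_k,\QQ)$. Let $\cZ_K$ and $\cZ_k$ be the sets of
$G$-invariant $\QQ$-valued valuations of $K(X)$ which are trivial on
$K(X)^B$ and on $K(X)^{AN}$, respectively. They are called
\emph{$K$-central} and \emph{$k$-central}.

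The following holds in every characteristic
\cite[\S\S3, 5, 6]{Kn93}. Invariant valuations extend along dominant
equivariant maps, and they are determined by their values on
$B$-eigenfunctions. In this way $\cZ_K$ becomes a finitely generated
convex cone in $\cN_K$, and it contains the projection of the
antidominant chamber. Therefore
\[
  \cZ_K=\{v\in\cN_K\mid(v,\sigma)\le0\text{ for all }\sigma\in\Sigma_K\}
\]
for a minimal finite set $\Sigma_K\subseteq\cN_K\cap\QQ_{\ge0}S$, the
\emph{spherical roots}. As in \cite{Kn14b}, we normalize them to be
primitive in $\ZZ S\cap\Xi_K[\frac1p]$. Those with support in $S^0$
are \emph{compact} and form the set $\Sigma_K^0=\Sigma_K\cap\ker\pi$.

If $f$ is a $B$-eigenfunction of weight $\chi$ and $\gamma\in\cG$,
then an $M$-translate of ${}^\gamma f$ is a $B$-eigenfunction of
weight $\gamma*\chi$. So $\Xi_K$, $\cZ_K$ and $\Sigma_K$ are
$\cG^*$-stable, and $\cG^*$ acts on $\cZ_K$ by conjugation of
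valuations (cf.\ \cite[\S10]{KK}).

By \cite{Su}, a $G$-stable open subset of $X$ embeds into some
$\PP(V)$ over $k'$. The affine cone $\XS$ over its closure is a
$k'$-dense $G\times\Gm$-variety, whose weights of degree $0$ are those
of $X$. Restriction maps $\cZ_K(\XS)$ onto $\cZ_K(X)$, and spherical
roots have degree $0$. So $X$ and $\XS$ have the same spherical roots.

On $\XS$, a rational eigenfunction of a connected solvable group is a
quotient of regular ones. Moreover, each non-zero $AN$-eigenspace in a
homogeneous component of $K[\XS]$ contains a $B$-eigenfunction. This
shows $\Xi_k=\pi\Xi_K$. Hence $\cN_k$ is the orthogonal complement of
$\cN_K\cap\ker\pi$ in $\cN_K$.

\begin{proposition}\label{prop:Nk}
  Let $X$ be a $k$-dense $G$-variety.
  \begin{enumerate}
  \item $\cN_k=\pi\cN_K=\cN_K\cap\fa$.
  \item If $\chi\in\cN_K$ is $\cG^*$-fixed, then
    $\chi-\pi\chi\in\QQ\Sigma_K^0$. Hence $\cN_k$ consists of the
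    $\cG^*$-fixed vectors of $\cN_K$ which are orthogonal to
    $\Sigma_K^0$.
  \item $\cZ_k=\cZ_K\cap\cN_k$, and this cone has non-empty interior
    in $\cN_k$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For \textit{i)} it suffices to show $\pi\cN_K\subseteq\cN_K$. For
  this and for \textit{ii)}, we may pass to $\XS$ and assume that $X$
  is affine. Then the monoid $\Lambda$ of weights of regular
  $B$-eigenfunctions is $\cG^*$-stable and spans $\cN_K$. Let $f$ be
  such a function, of weight $\lambda$. Lemma~\ref{lem:key} gives a
  non-zero $F\in V(f)^n$ of weight $n\pi\lambda$. This proves
  \textit{i)}.

  Let $v\in\cZ_K$ be $\cG^*$-fixed. Being invariant under $P$ and
  $\cG$, it satisfies $v\ge v(f)$ on $V(f)$. So $v(F)\ge nv(f)$, that
  is,
  \begin{equation}\label{eq:ineq}
    (v,\lambda-\pi\lambda)\le0.
  \end{equation}
  If $\lambda$ is $\cG^*$-fixed, then averaging over $\cG^*$ extends
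  \eqref{eq:ineq} to all $v\in\cZ_K$. Thus $\lambda-\pi\lambda$ is a
  non-negative combination of $\Sigma_K$. It is killed by $\pi$, so
  only compact roots occur. The fixed elements of $\Lambda$ span the
  fixed part of $\cN_K$, which proves the first assertion of
  \textit{ii)}. If in addition $\chi\perp\Sigma_K^0$, then
  $\chi-\pi\chi$ is orthogonal to $\chi$ and to $\pi\chi$, hence zero.

  A $k$-central valuation is $K$-central and vanishes on
  $\Xi_K\cap\ker\pi$, so it lies in $\cN_k$. Conversely, let
  $v\in\cZ_K\cap\cN_k$. Its restriction to $K(X)^{AN}$, the function
  field of an $M$-variety, is $M$-invariant and vanishes on all
  $(B\cap M)$-eigenfunctions. So it is trivial. Finally, choose
  $a\in\fa$ negative on $S\setminus S^0$. Its projection to $\cN_k$ is
  negative on all non-compact spherical roots, hence interior to
  $\cZ_k$.
\end{proof}

\section{Toroidal embeddings}\label{sec:tor}

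A $k$-dense homogeneous $G$-variety is \emph{$k$-spherical} if $P$ has
an open orbit in it. The construction below adapts the usual one of
toroidal embeddings over $K$ (see \cite{Kn91}).

\begin{theorem}\label{thm:completion}
  Let $X$ be a homogeneous $k$-spherical variety. Then there are a
  projective equivariant embedding $X\subseteq\Xq$ over $k$, a
  $G$-stable open $k$-subvariety $X(\cF)\subseteq\Xq$, and a fan $\cF$
  with support $\cZ_k$ such that:
  \begin{enumerate}
  \item the $G$-orbits of $X(\cF)$ correspond bijectively to the cones
    $\cC\in\cF$. The orbit $X(\cC)$ has codimension $\dim\cC$, and its
    closure is the center of every valuation in the relative interior
    of $\cC$;
  \item an orbit of $\Xq$ has a $k'$-point if and only if it lies in
    $X(\cF)$.
  \end{enumerate}
  In particular, $X(\cF)(k)=\Xq(k)$. This set is compact if $k$ is a
  local field.
\end{theorem}

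\begin{proof}
  Embed $X$ into some $\PP(V)$ and apply Theorem~\ref{thm:LST} with
  $Y=X$. Its proof gives $Q=LU$ and a $Q$-eigensection $f$ such that
  $X_0=X_f$ is the open $P$-orbit. On $X\el=X_0/U$, the group $N$ acts
  trivially and $MA$ acts transitively. As $A$ is central in $MA$, the
  variety $X\el$ is a torsor under $A_k=\Spec k[\Xi_k]$ over an affine
  $M$-homogeneous variety $X\an$. Thus
  \[
    K[X_0]^U=\bigoplus_{\chi\in\Xi_k}\cS_\chi,
  \]
  where $\cS_0=K[X\an]$ and each $\cS_\chi$ is an invertible
  $\cS_0$-module.

  Choose a finite-dimensional $M$-submodule $\cE\subseteq\cS_0$ over
  $k$ which contains $1$ and generates $\cS_0$. After replacing $f$ by
  a power, the sections in $\cE f$ are regular on $X$. They generate a
  $G$-module $V'$ without base points. Let $\Xq$ be the closure of $X$
  in $\PP(V)\times\PP(V'^*)$. The elements of $V'$ extend to sections
  without common zero of a line bundle on $\Xq$.

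  Call $\Omega=\Xq_{sf}$ a \emph{chart} if $s$ is a $P$-eigensection
  over $k'$ of an ample $G$-linearized line bundle. A chart is affine
  and satisfies $\Omega\cap X=X_0$.

  \emph{The orbits in a chart.} The divisor of $s$ on the
  normalization of $\Xq$ avoids $X_0$, so it is $Q$-stable. Hence $s$
  is a $Q$-eigensection, and Lemma~\ref{lem:quot} applies to $sf$ with
  the parabolic $Q$. We have $\cE\subseteq K[\Omega]$, so
  $K[\Omega]\cap\cS_\chi$ is an $M$-stable $\cS_0$-submodule of
  $\cS_\chi$. Since $X\an$ is homogeneous, it is $0$ or $\cS_\chi$.
  Therefore
  \[
    K[\Omega]^U=\bigoplus_{\chi\in\cM}\cS_\chi,\qquad
    \Omega/U=X\el\times^{A_k}\Spec K[\cM]
  \]
  for a finitely generated monoid $\cM$ which generates $\Xi_k$. Let
  $\cC_\Omega\subseteq\cN_k$ be its dual cone. The $P$-orbits in
  $\Omega$ correspond to the faces of $\cC_\Omega$, and the
  codimension of an orbit is the dimension of its face. Each orbit has
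  a $k'$-point. Indeed, its image in $\Omega/U$ has one, and so does
  any homogeneous space of $U$ over a perfect field.

  The irreducible components of $\Omega\setminus X_0=\Omega\setminus X$
  are traces of $G$-stable divisors, and every $P$-orbit closure in
  $\Omega$ is an intersection of some of them. Consequently, a
  $G$-orbit meets $\Omega$ in at most one $P$-orbit.

  \emph{The valuations of a chart.} Let $D$ be the divisor belonging
  to an extremal ray of $\cC_\Omega$. A prime divisor above $D$ in the
  normalization defines a $G$-invariant valuation. It is $k$-central
  because $D\cap\Omega$ maps onto $X\an$, and it spans the given ray.
  So $\cC_\Omega\subseteq\cZ_k$.

  Let $v\in\cZ_k$ have center $Y\subseteq\Xq$. If $Y$ meets $\Omega$,
  then $v\in\cC_\Omega$. In that case $Y\cap\Omega$ is the closure of
  the orbit whose face contains $v$ in its relative interior. Suppose
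  instead that $sf$ vanishes on $Y$. By (L), some power of its line
  bundle has a $B$-eigensection $t$ which does not vanish on $Y$. Then
  $t/(sf)^n$, for the appropriate $n$, is an eigenfunction in
  $K[\Omega]^U$ on which $v$ is negative. So $v\notin\cC_\Omega$.

  \emph{There are enough charts.} Let $Y\subseteq\Xq$ be a closed
  $G$-stable subvariety which is either $k'$-dense or the center of
  some $v\in\cZ_k$. Let $V''$ be a space of sections as in
  Lemma~\ref{lem:key}, containing an element $t$ which does not vanish
  on $Y$. We claim that some $MN$-invariant $F\in(V'')^n$ over $k'$
  does not vanish on $Y$. In the first case, apply the lemma at a
  point of $Y$. In the second, apply it at a point of $X$ and note
  that $v(F/t^n)=0$, since $F/t^n$ is $AN$-invariant.

  The claim applies to $V''=\cE f$, because $V'$ has no common zero.
  Here $F/f^n\in\cS_0^M=K$, so $f$ does not vanish on $Y$. By (L), it
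  also applies to $V(t)$ for a suitable $B$-eigensection $t$ of an
  ample bundle. This gives $s$ such that the chart $\Xq_{sf}$ meets
  $Y$.

  Now let $X(\cF)$ be the union of the $G$-translates of all charts.
  It is open and $\cG$-stable, hence defined over $k$. By
  quasi-compactness, it consists of finitely many orbits. An orbit
  with a $k'$-point is $k'$-dense, so \textit{ii)} holds. For an orbit
  $O\subseteq X(\cF)$, the $k$-central valuations with center
  $\overline O$ form the relative interior of a face of $\cC_\Omega$,
  where $\Omega$ is any chart meeting $O$. The set $\cF$ of these
  cones is closed under taking faces, and their relative interiors
  partition $\cZ_k$. So $\cF$ is a fan satisfying \textit{i)}.
\end{proof}

\section{Spherical roots over the algebraic closure}\label{sec:K}

This section collects consequences of Knop's work. Suppose first that
$X$ is spherical over $K$. Then each $\sigma\in\Sigma_K$ has one of
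the following two properties
\cite[\S2, the table in \S7, and Lemma~4.1 with its proof]{Kn14b}.

\begin{itemize}
\item[(a)] $\sigma$ is a multiple of a positive root. If
  $\supp\sigma$ is simply laced, then it is a chain
  $\alpha_1,\dots,\alpha_n$, the root is $\alpha_1+\dots+\alpha_n$,
  and $\alpha_2,\dots,\alpha_{n-1}$ are orthogonal to $\cN_K$.
\item[(b)] $\sigma$ is not a multiple of a root. The reflection
  $s_\sigma$ of $\cN_K$ is induced by an element of $W_{\supp\sigma}$,
  and the projection to $\cN_K$ of each $\alpha\in\supp\sigma$ lies in
  $\QQ_{\ge0}\sigma$.
\end{itemize}

In case (b), there are two possibilities. Either
$\sigma=\alpha+q\alpha'$ with $\alpha'^\vee=q\alpha^\vee$ on $\cN_K$,
or the support is of type $\mathsf A_3$, $\mathsf B_3$, $\mathsf C_3$
or $\mathsf D_n$ and all its nodes but one are orthogonal to $\cN_K$.
If $p\ne2$, then distinct spherical roots have non-positive scalar
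product \cite[Thm.~4.5]{Kn14b}.

To pass to arbitrary $X$, we use the following from
\cite[\S\S5--7, in particular Satz~7.4]{Kn93}. Let $v_0$ be a
divisorial valuation of $K(X)^B$. Its $G$-invariant extensions to
$K(X)$ form a non-empty polyhedron $\Pi$ in an affine space under
$\cN_K$, with recession cone $\cZ_K$. Each $v\in\Pi$ comes from an
invariant prime divisor $D_v$ in a normal model of $X$. The complexity
of $D_v$ is one less than that of $X$, the group
$\Xi_K(D_v)[\frac1p]$ has finite index in $\Xi_K[\frac1p]$, and
$\cZ_K(D_v)$ is the tangent cone of $\Pi$ at $v$.

Let $W_K\subseteq GL(\cN_K)$ be generated by the $s_\sigma$ with
$\sigma\in\Sigma_K$. The next reduction is Knop's (see \cite{Kn93} and
\cite[\S1]{Kn14b}).

\begin{proposition}\label{prop:K}
  Let $X$ be any $G$-variety over $K$.
  \begin{enumerate}
  \item Each $\sigma\in\Sigma_K$ is a positive multiple of a spherical
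    root of a spherical variety $Y$, obtained from $X$ by passing
    repeatedly to divisors $D_v$. In particular,
    $\cN_K(Y)=\cN_K$, and $\sigma$ satisfies {\rm(a)} or {\rm(b)}.
  \item Every element of $W_K$ is induced by an element of $W$, so
    $W_K$ is finite.
  \item If $p\ne2$, then $\Sigma_K$ is a simple system for $W_K$, and
    $\cZ_K$ is a fundamental domain.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We use induction on the complexity. If it is positive, then $\sigma$
  is an outer normal of a facet of $\Pi$. For $v$ in the relative
  interior of that facet, $\cZ_K(D_v)=\{\sigma\le0\}$. This gives
  \textit{i)}, and \textit{ii)} follows.

  Let $p\ne2$. By induction, no dihedral angle of $\Pi$ is obtuse.
  Then any two distinct facets have outer normals with non-positive
  scalar product, because disjoint facets of such a polyhedron are
  parallel \cite{An}. So the same holds for $\Sigma_K$. This set lies
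  in an open half-space, hence is linearly independent. Since $W_K$ is
  finite and defined over $\QQ$, the angles are $90^\circ$,
  $120^\circ$, $135^\circ$ or $150^\circ$. This proves \textit{iii)}.
\end{proof}

\section{The Weyl group}\label{sec:Weyl}

Let $X$ be a $k$-dense $G$-variety. We start with a property of the
spherical roots of type (a). A sublattice is \emph{primitive} if the
quotient is torsion free.

\begin{lemma}\label{lem:primitive}
  Let $C$ be a set of positive roots, each of which has simply laced
  support and is proportional to a spherical root. Then $\ZZ C^\vee$
  is primitive in $\ZZ\Phi^\vee$.
\end{lemma}

\begin{proof}
  By (a), the support of $\tau\in C$ is a chain, and $\tau^\vee$ is
  the sum of its simple coroots. Put $S^\perp=S\cap\cN_K^\perp$. The
  interior nodes of the chain lie in $S^\perp$. Its ends, and the
  nodes outside it which are adjacent to it, are not orthogonal to
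  $\tau$ and so do not lie in $S^\perp$. Thus the interior $I$, if
  non-empty, is a connected component of $S^\perp$. In that case, a
  second chain meeting the first contains a node of $I$ or a neighbor
  of $I$, and therefore has the same interior. So we can sort $C$ by
  interiors into classes with disjoint supports, and it suffices to
  treat one class.

  If the interior is empty, the coroots are of the form $\alpha^\vee$
  or $\alpha^\vee+\alpha'^\vee$ with $\alpha,\alpha'$ adjacent. The
  Dynkin diagram is bipartite. After changing the signs of some basis
  vectors, passing to the quotient just kills some basis vectors and
  identifies others. So the quotient is free.

  A non-empty interior $I$ has at most three neighbors in the Dynkin
  diagram. With two neighbors, the class has one element, and its
  coroot is primitive. With three, let $x,y,z$ be their coroots and
  let $b$ be the sum of the coroots in $I$. The coroots of the class
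  are among $b+x+y$, $b+x+z$ and $b+y+z$. Together with $b+x+y+z$,
  these form a basis of the primitive lattice spanned by $b,x,y,z$.
\end{proof}

The main step is the following opposition property. It holds in every
characteristic, and its proof does not use that $\Sigma_K$ is a simple
system.

\begin{proposition}\label{prop:opp}
  Let $\sigma\in\Sigma_K$ be non-compact. Put $u=\pi\sigma$ and
  $I=\Sigma_K^0\cup\cG^*\sigma$. Then some element of the group
  generated by the $s_\tau$, $\tau\in I$, maps $u$ to $-u$.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:Nk}\,\textit{ii)}, $u$ is obtained by
  averaging $\sigma$ over $\cG^*$ and taking the component orthogonal
  to $\Sigma_K^0$. Join two elements of $I$ if they are not
  orthogonal, and let $C$ be the connected component of $\sigma$. Let
  $C=C_1,\dots,C_m$ be its distinct $\cG^*$-translates and $\CS$ their
  union. Then $u=u_1+\dots+u_m$ with $u_i\in\QQ C_i$, and $\cG^*$
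  permutes the $u_i$ transitively. So it suffices to show
  $-u_1\in W_Cu_1$, where $W_C$ is generated by the reflections in the
  elements of $C$.

  The group $W_C$ is an irreducible finite reflection group over
  $\QQ$. If it contains $-1$, we are done. So assume that it is of
  type
  \begin{equation}\label{eq:types}
    \mathsf A_n\ (n\ge2),\qquad\mathsf D_n\ (n\ge5\text{ odd}),
    \qquad\text{or}\qquad\mathsf E_6.
  \end{equation}
  Then all its reflections are conjugate. By
  Proposition~\ref{prop:K}\,\textit{ii)}, the elements of $\CS$ are
  either all of type (b) or all of type (a).

  \emph{Type} (b). Let $\tau,\tau'\in\CS$ with $(\tau,\tau')>0$. Then
  $(\tau,\alpha)>0$ for some $\alpha\in\supp\tau'$, which forces
  $\alpha\in\supp\tau$. The projection of $\alpha$ to $\cN_K$ is a
  positive multiple of both roots, so $\tau=\tau'$. As in
  Proposition~\ref{prop:K}, it follows that $\CS$ is a simple system
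  of the reflection group it generates. Let $w_0$ be the longest
  element of that group.

  We have $(u,\tau)=0$ for compact $\tau\in\CS$ and
  $(u,\tau)=(u,u)$ for the others. So $u$ is dominant for $\CS$ and
  non-zero on each component. Hence all coefficients of $u$ in the
  basis $\CS$ are positive. Put
  \[
    J=S^0\cup\bigcup_{\tau\in\CS}\supp\tau.
  \]
  If $\alpha\in S^0$ lies in none of these supports, then
  $(\alpha,\tau)\le0$ for all $\tau\in\CS$. Since $(\alpha,u)=0$, we
  get $\alpha\perp\CS$. Together with (b), this shows that a vector
  $\chi\in\QQ\CS$ which is dominant for $\CS$ is also dominant for
  $J$. Likewise, $w_0\chi$ is antidominant for $J$. By (b), $w_0\chi$
  lies in $W_J\chi$, so $w_0\chi=w_J\chi$. Thus $w_0=w_J$ on $\QQ\CS$.

  Now (T1) shows that $-w_0$ permutes the rays of the compact elements
  of $\CS$. It therefore permutes the non-compact elements, which all
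  have the same length. So $-w_0u$ and $u$ have the same scalar
  products with $\CS$, and $w_0u=-u$.

  \emph{Type} (a). Rescale the elements of $\CS$ to be roots of $G$,
  and rescale $u$ accordingly. Then $\Psi=W_CC\subseteq\Phi$ is a root
  system of type \eqref{eq:types}, with root lattice $\ZZ C$ and
  coroot lattice $\ZZ C^\vee$. Call $\beta\in\Psi$ positive if
  $(u,\beta)>0$, or if $(u,\beta)=0$ and $\beta$ is positive in
  $\Phi$. Then $u_1$ is dominant. The stabilizer $\cG_C$ of $C$ in
  $\cG^*$ fixes $u_1$ and preserves the resulting base of $\Psi$.

  In the types \eqref{eq:types}, the only non-trivial diagram
  automorphism is the opposition involution. If $\cG_C$ acts
  non-trivially on the base, then this involution fixes $u_1$ and we
  are done. So assume that $\cG_C$ acts trivially on $\QQ C$. Then
  $\sigma$ is the only non-compact element of $C$. Moreover,
  $u_1=\sigma'/m$, where $\sigma'$ is the component of $\sigma$
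  orthogonal to $C\setminus\{\sigma\}$. The vector
  \[
    \omega=\sigma'/(\sigma',\sigma')
  \]
  is dominant, takes the value $1$ on $\sigma$, and vanishes on the
  roots $C\setminus\{\sigma\}$, which span a hyperplane of $\QQ C$. So
  it is a fundamental coweight of $\Psi$. In the types
  \eqref{eq:types}, a fundamental coweight which is moved by the
  opposition involution has order greater than $2$ modulo the coroot
  lattice. It therefore suffices to prove
  \begin{equation}\label{eq:goal}
    2\omega\in\ZZ C^\vee.
  \end{equation}

  Let $\omega_i\in\QQ C_i$ be the conjugates of $\omega$. Since
  $(u,u)=(\sigma',\sigma')/m$, fact (T2) gives
  \begin{equation}\label{eq:coroot}
    2\omega_1+\dots+2\omega_m=u^\vee\in\ZZ\Phi^\vee.
  \end{equation}
  Let $\Phi_1$ be the irreducible component of $\Phi$ containing $C$.
  If it is simply laced, then Lemma~\ref{lem:primitive} gives
  $u^\vee\in\ZZ\CS^\vee$, and \eqref{eq:goal} follows.

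  Otherwise $\Phi_1$ has no diagram automorphism, so its stabilizer in
  $\cG^*$ acts trivially on it. Then the $C_i$ lie in distinct
  components of $\Phi$. Hence $\sigma'$ is also the component of
  $\sigma$ orthogonal to $S^0$, and \eqref{eq:coroot} gives
  $2\omega\in\ZZ\Phi_1^\vee$. As $C$ has compact and non-compact
  elements, (T3) applies to $\Phi_1$ and excludes $\mathsf G_2$. Since
  $\Psi$ contains a subsystem $\mathsf A_2$, it consists of long roots
  of $\mathsf B_n$ or $\mathsf F_4$, or of short roots of
  $\mathsf C_n$ or $\mathsf F_4$.

  In each case, the coroots of all roots of that length form a system
  of type $\mathsf D_n$ with $n\ge3$. Let $R$ be the lattice they
  span. Up to a signed permutation, an irreducible subsystem of
  $\mathsf D_n$ is $\{e_i-e_j\mid i,j\le l\}$ or
  $\{\pm e_i\pm e_j\mid i,j\le l\}$, where $i\ne j$. So $\ZZ C^\vee$
  is primitive in $R$, and it remains to show $2\omega\in R$. For long
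  roots this is clear, since $R=\ZZ\Phi_1^\vee$.

  In type $\mathsf F_4$, the orthogonal complement of the compact
  simple roots is spanned by the highest short root $\varepsilon$. For
  $\sigma$ short, $\sigma'$ is $\varepsilon$ or $\varepsilon/2$. So
  $2\omega$ is $\varepsilon^\vee$ or $2\varepsilon^\vee$, and lies in
  $R$.

  In type $\mathsf C_n$, use the standard orthonormal basis, so that
  $R$ consists of the integral vectors with even coordinate sum. The
  orthogonal complement of the compact simple roots is spanned by the
  vectors $b_a=e_{(a-1)d+1}+\dots+e_{ad}$ with $1\le a\le r$. For
  $\sigma=e_i\pm e_j$, the vector $\sigma'$ is one of
  \[
    (b_a\pm b_c)/d\ \ (a\ne c),\qquad 2b_a/d,\qquad b_a/d.
  \]
  Accordingly, $2\omega$ is $b_a\pm b_c$, $b_a$ or $2b_a$. These lie
  in $R$ because $d$ is even.
\end{proof}

Let $N(\cN_k)$ and $C(\cN_k)$ be the normalizer and the pointwise
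stabilizer of $\cN_k$ in $W_K$. Their quotient is the restricted Weyl
group of \cite[\S9]{KK}. Let $W_k$ be the group generated by the
orthogonal reflections in the facets of $\cZ_k$.

\begin{theorem}\label{thm:Weyl}
  Assume \eqref{R}, and let $X$ be a $k$-dense $G$-variety.
  \begin{enumerate}
  \item $W_k$ is a subgroup of $N(\cN_k)/C(\cN_k)$. In particular, it
    is finite, and $\cZ_k$ is a union of its Weyl chambers.
  \item Let $p\ne2$ or, more generally, let $\cZ_K$ be a fundamental
    domain for $W_K$. Then $W_k=N(\cN_k)/C(\cN_k)$, and $\cZ_k$ is a
    fundamental domain for this group.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:Nk}, each facet of $\cZ_k$ spans a
  hyperplane $u^\perp\cap\cN_k$, where $u=\pi\sigma\in\cN_k$ for a
  non-compact $\sigma\in\Sigma_K$. This hyperplane is orthogonal to
  $\Sigma_K^0\cup\cG^*\sigma$. The element given by
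  Proposition~\ref{prop:opp} therefore fixes it pointwise and maps $u$
  to $-u$. This proves \textit{i)}. In particular, $W_k\cZ_k=\cN_k$.

  Under the hypothesis of \textit{ii)}, no two distinct points of
  $\cZ_k\subseteq\cZ_K$ are conjugate under $W_K$. So $\cZ_k$ is a
  fundamental domain for both groups. Comparing the orbits of a point
  with trivial stabilizer shows that they are equal.
\end{proof}

\section{The root system}\label{sec:roots}

In this section $p\ne2$. For spherical varieties, the following lemma
is contained in \cite{Kn14b}.

\begin{lemma}\label{lem:lattice}
  The group $\Xi_K[\frac1p]$ is $W_K$-stable.
\end{lemma}

\begin{proof}
  Let $\sigma\in\Sigma_K$ and $\chi\in\Xi_K$. Take $Y$ as in
  Proposition~\ref{prop:K}, and let
  $\sigma_Y\in\Xi_K[\frac1p]$ be its spherical root proportional to
  $\sigma$. If $\sigma_Y\notin2S$, then
  $s_\sigma\chi=\chi-(\chi,\beta^\vee)\sigma_Y$ for a root $\beta$, by
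  \cite[Lemma~4.1]{Kn14b}, and we are done.

  So let $\sigma_Y=2\alpha$, and suppose
  $s_\sigma\chi\notin\Xi_K[\frac1p]$. Then
  $\alpha\notin\Xi_K[\frac1p]$, and $(\chi,\alpha^\vee)$ is odd. Let
  $f$ be a rational $B$-eigenfunction of weight $\chi$, and let
  $P_\alpha\supset B$ be the parabolic subgroup belonging to $\alpha$.
  For generic $x\in X$, the function $g\mapsto f(g^{-1}x)$ defines a
  divisor $\delta(x)$ of odd degree on $P_\alpha/B\cong\PP^1$. It is
  invariant under the stabilizer $(P_\alpha)_x$.

  The image of $B_x$ in $T$ is the common kernel of $\Xi_K$. On it,
  $2\alpha$ is trivial and $\alpha$ is not. So some element of $B_x$
  acts on $\PP^1$ as an involution. The same applies to generic
  $P_\alpha$-translates of $x$. Hence almost every point of $\PP^1$ is
  fixed by an involution preserving $\delta(x)$. Then the support of
  $\delta(x)$ has at most two points. Two points would be interchanged
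  by almost all these involutions, making the degree even. So the
  support is a single point.

  We obtain a $P_\alpha$-equivariant rational map from $X$ to a
  Frobenius twist of $\PP^1$. On a normal model, it is defined at the
  generic point of every divisor, so it induces such a map on $Y$.
  However, $2\alpha\in\Sigma_K(Y)$ means that the generic stabilizer
  of $P_\alpha$ on $Y$ acts on $\PP^1$ as the normalizer of a maximal
  torus of $PGL(2)$ \cite[\S\S2, 5]{Kn14a}. That group has no fixed
  point, a contradiction.
\end{proof}

Put $\Sigma_k=\pi(\Sigma_K\setminus\Sigma_K^0)$ and
$\Phi_k=W_k\Sigma_k$.

\begin{theorem}\label{thm:roots}
  Assume \eqref{R} and $p\ne2$, and let $X$ be a $k$-dense
  $G$-variety. Then $\Phi_k\subseteq\Xi_k[\frac1p]$ is a reduced root
  system with base $\Sigma_k$, Weyl group $W_k$ and antidominant
  chamber $\cZ_k$. Its coroots take integral values on $\Xi_k$. The
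  fibers of $\Sigma_K\setminus\Sigma_K^0\to\Sigma_k$ are the
  $\cG^*$-orbits.
\end{theorem}

\begin{proof}
  The set $\Sigma_K$ is linearly independent, and modulo
  $\QQ\Sigma_K^0$ the vector $\pi\sigma$ is the average of
  $\cG^*\sigma$. This gives the last assertion and the linear
  independence of $\Sigma_k$. So $\Sigma_k$ corresponds bijectively to
  the facets of $\cZ_k$.

  Let $\sigma\in\Sigma_K$ and $\chi\in\Xi_K+\ZZ\Sigma_K$. Since
  $s_\sigma$ is induced by an element of $W$, Lemma~\ref{lem:lattice}
  gives
  \[
    s_\sigma\chi-\chi\in\QQ\sigma\cap\ZZ S\cap\Xi_K[\tfrac1p]=\ZZ\sigma.
  \]
  Hence $w-1$ maps $\Xi_K+\ZZ\Sigma_K$ into $\ZZ\Sigma_K$ for all
  $w\in W_K$. The elements of $N(\cN_k)$ commute with $\pi$ on
  $\cN_K$. So, for $\tau\in\Sigma_k$, the map $s_\tau-1$ sends
  $\Xi_k+\ZZ\Sigma_k$ into $\ZZ\Sigma_k\cap\QQ\tau=\ZZ\tau$. Thus
  $\Phi_k$ is a root system with coroots integral on $\Xi_k$. It is
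  reduced because its elements are primitive in $\ZZ\Sigma_k$. The
  rest is Theorem~\ref{thm:Weyl}.
\end{proof}

\section{Imperfect fields}

We now drop the assumption \eqref{R}. For a power $q$ of $p$, let
$G^{(q)}$ be the base change of $G$ along $a\mapsto a^q$. Its $k$-rank
is the rank of $G$ over $k^{1/q}$. The Frobenius isogeny
$G\to G^{(q)}$ is defined over $k$ and bijective on $K$-points. It
turns every $G^{(q)}$-variety into a $G$-variety with the same orbits.
(Complete homogeneous varieties over arbitrary fields, of which $X_1$
below is an instance, are studied in \cite{BMS}.)

\begin{theorem}\label{thm:sharp}
  For a connected reductive group $G$ over an infinite field $k$, the
  following are equivalent:
  \begin{enumerate}
  \item $G$ satisfies \eqref{R}.
  \item The conclusion of Theorem~\ref{thm:LST} holds for all $X$ and
    $Y$ as in that theorem.
  \item The conclusion of Theorem~\ref{thm:completion} holds for all
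    homogeneous $k$-spherical varieties.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We have shown that \textit{i)} implies the other two. Suppose that
  it fails. Choose $q$ such that $G'=G^{(q)}$ has larger $k$-rank than
  $G$. Let $M'$, $A'$, $N'$, $N'^-$ be the images of $M$, $A$, $N$ and
  the opposite group $N^-$. The group $M'A'$ contains a split torus
  larger than $A'$. On the other hand, $A'$ is its maximal central
  split torus, since the rank of a torus does not change under purely
  inseparable extensions. So $M'A'$ has a proper parabolic
  $k$-subgroup $H$.

  Put $X_1=G'/HN'^-$. Its open $P$-orbit $N'\times M'A'/H$ contains a
  complete subvariety of positive dimension. So $X_1$ has no non-empty
  $P$-stable affine open subset, and \textit{ii)} fails.

  Put $X_2=G'/A'N'^-$. It is $k$-spherical with open $P$-orbit
  $N'\times M'A'/A'$, and $\Xi_k(X_2)=0$. The only fan is $\{0\}$. So
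  \textit{iii)} would give a projective embedding without new
  $k$-points. But the closed subvariety $M'A'/A'$ of $X_2$ contains a
  closed copy of $\Gm$ over $k$. Its limit at $0$ is a $k$-point
  outside $X_2$.
\end{proof}

\begin{examples}\label{ex}
  Let $k=\mathbb F_p((t))$, and let $D$ be a central division algebra
  of degree $p$ over $k$. It is split by $k^{1/p}$.

  \textit{i)} Let $G=GL(2,D)$, so that $G^{(p)}=GL(2p)$. Let
  $X=GL(2p)/U^-$, where $U^-$ is the unipotent radical of the lower
  parabolic with Levi factor $L=GL(p+1)\times GL(p-1)$. This variety
  is parabolically induced from $L$ acting on itself. So
  $\cN_K=\QQ^{2p}$, $W_K=S_{p+1}\times S_{p-1}$, and $\cZ_K$ is the
  antidominant chamber of $L$. The space $\cN_k$ consists of the
  vectors $(a,\dots,a,b,\dots,b)$ with two blocks of length $p$. The
  proof of $\cZ_k=\cZ_K\cap\cN_k$ did not use \eqref{R}, so $\cZ_k$ is
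  the half-plane $a\le b$. An element of $W_K$ normalizing $\cN_k$
  must preserve the first block, hence acts trivially on $\cN_k$. Thus
  $N(\cN_k)/C(\cN_k)=1$, and Theorem~\ref{thm:Weyl} fails.

  \textit{ii)} Let $G=PGL(1,D)$ act through $G^{(p)}=PGL(p)$ by left
  multiplication on the projective space of $p\times p$-matrices. Then
  $P=G$ has an open orbit. Matrices with different kernels lie in
  different orbits, so infinitely many $P$-orbits contain a $k$-point.
  Hence the finiteness theorem \cite[Thm.~1.2]{KZ} does not extend to
  imperfect fields.

  \textit{iii)} Smooth stabilizers are no substitute for \eqref{R}.
  The variety $X$ of maximal tori of $G=PGL(1,D)$ is $k$-spherical
  with $\Xi_k=0$, and the $G(k)$-orbits in $X(k)$ are open. There are
  infinitely many of them, because $k$ has infinitely many separable
  extensions of degree $p$ and each embeds into $D$. So $X(k)$ is not
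  compact.
\end{examples}

\begin{remark}\label{rem:local}
  Let $k$ be a local field of characteristic $p>0$. The simply
  connected cover of the derived group of $M$ is a product of Weil
  restrictions of groups $SL(1,D_i)$, where $D_i$ is a central
  division algebra over a finite separable extension of $k$ \cite{BT}.
  Passing to $k^{1/q}$ multiplies the invariant of $D_i$ by $q$. Hence
  \eqref{R} holds if and only if all $D_i$ have degree prime to $p$.
  This is automatic for $p>\rk_KG+1$.
\end{remark}

\begin{thebibliography}{Kn14b}

\bibitem[An]{An} E.~M.~Andreev, \emph{The intersection of the planes
    of the faces of polyhedra with sharp angles}, Mat. Zametki
  \textbf{8} (1970), 521--527.

\bibitem[Br]{Br} M.~Brion, \emph{Vers une généralisation des espaces
    symétriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna, Th.~Vust, \emph{Espaces
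    homogènes sphériques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[BMS]{BMS} M.~Brion, M.~Maccan, S.~Srimathy, \emph{Complete
    homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[BT]{BT} F.~Bruhat, J.~Tits, \emph{Groupes algébriques sur un
    corps local. Chapitre III}, J. Fac. Sci. Univ. Tokyo Sect. IA
  Math. \textbf{34} (1987), 671--698.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad,
  \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press,
  2015.

\bibitem[Hu]{Hu} M.~Huruguen, \emph{Toric varieties and spherical
    embeddings over an arbitrary field}, J. Algebra \textbf{342}
  (2011), 212--234.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory},
  Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Kn91]{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical
    embeddings}, Proceedings of the Hyderabad Conference on Algebraic
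  Groups, Manoj Prakashan, Madras, 1991, 225--249.

\bibitem[Kn93]{Kn93} F.~Knop, \emph{Über Bewertungen, welche unter
    einer reduktiven Gruppe invariant sind}, Math. Ann. \textbf{295}
  (1993), 333--363.

\bibitem[Kn94]{Kn94} F.~Knop, \emph{The asymptotic behavior of
    invariant collective motion}, Invent. Math. \textbf{116} (1994),
  309--328.

\bibitem[Kn14a]{Kn14a} F.~Knop, \emph{Localization of spherical
    varieties}, Algebra Number Theory \textbf{8} (2014), 703--728.

\bibitem[Kn14b]{Kn14b} F.~Knop, \emph{Spherical roots of spherical
    varieties}, Ann. Inst. Fourier \textbf{64} (2014), 2503--2526.

\bibitem[KK]{KK} F.~Knop, B.~Krötz, \emph{Reductive group actions},
  arXiv:1604.01005.

\bibitem[KZ]{KZ} F.~Knop, V.~S.~Zhgoon, \emph{Complexity of actions
    over perfect fields}, arXiv:2006.11659.

\bibitem[KS]{KS} J.~J.~Kuit, E.~Sayag, \emph{On the little Weyl group
    of a real spherical space}, arXiv:2006.03516.

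\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Affine coset spaces of
    reductive algebraic groups}, Bull. London Math. Soc. \textbf{9}
  (1977), 38--41.

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion II},
  J. Math. Kyoto Univ. \textbf{15} (1975), 573--605.

\bibitem[Ti]{Ti} J.~Tits, \emph{Classification of algebraic semisimple
    groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc.,
  1966, 33--62.

\bibitem[We]{We} T.~Wedhorn, \emph{Spherical spaces}, Ann. Inst.
  Fourier \textbf{68} (2018), 229--256.

\end{thebibliography}

\end{document}
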